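\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{On the nonlinear stability of 2D Euler steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer two questions of Elgindi and Huang on steady states of the two-dimensional Euler equation, by examples on smooth, simply connected, unbounded domains. First, we construct a smooth Morse steady state that satisfies Arnold's stability criterion, and is therefore linearly stable, but is nonlinearly unstable: arbitrarily small, smooth, compactly supported perturbations of its vorticity grow at least like $\sqrt t$ in $L^2$. Second, we construct a smooth steady state with non-constant vorticity that is nonlinearly stable in $L^\infty$ of vorticity. We also show that on a smooth bounded domain, every smooth steady state with non-constant vorticity is linearly unstable in $L^\infty$.
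\end{abstract}

\section{Introduction}

Most of what is known about the nonlinear stability of planar ideal flows comes from Arnold's method \cite{A65,A66,AK,Burton}, which turns the conservation of energy and of the Casimirs into an $L^2$ bound on vorticity perturbations. The method needs a global relation between the vorticity and the stream function, and it gives no pointwise information. This paper studies what happens beyond these two limits.

\subsection{Arnold's criterion and the uniform norm}

Write $z=(x,y)$ and $\nabla^\perp=(-\partial_y,\partial_x)$. A steady state on $\Omega\subset\R^2$ is a function $\psi_*$, locally constant on $\partial\Omega$, such that $u_*=\nabla^\perp\psi_*$ and $\omega_*=\Delta\psi_*$ satisfy $u_*\cdot\nabla\omega_*=0$. Its perturbations solve
\begin{equation}\label{Euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=u_*+\nabla^\perp\Delta^{-1}(\omega-\omega_*).
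\end{equation}
The unbounded domains below are simply connected and lie in a horizontal strip. There $\Delta^{-1}\zeta$ is the bounded solution of the Dirichlet problem, so the flux through each channel is unchanged, as it must be for a perturbation of finite energy. On a bounded domain with holes, $\Delta^{-1}\zeta$ vanishes on the outer boundary and is constant, with zero circulation, on each inner one.

A solution of \eqref{Euler} is a bounded function transported by the flow of $u$, which is bounded and locally log-Lipschitz. Solutions exist globally for bounded data by the usual construction \cite{Y63}. Our statements apply to every solution with the given data.

Arnold's stability criterion, in its first form, is
\begin{equation}\label{ASC}
\nabla\omega_*=M\nabla\psi_*,\qquad 0<c\le M\le C<\infty .
\end{equation}
It implies linear stability in $L^2$. If moreover $\omega_*=F(\psi_*)$ for a single function $F$, it implies nonlinear stability. On bounded simply connected domains, such an $F$ exists for all non-radial analytic steady states \cite{EHSX}. Elgindi and Huang \cite{EH} showed that it may fail to exist for smooth Morse steady states satisfying \eqref{ASC}. They asked whether such multi-valued states can be nonlinearly stable, and posed the following two questions.

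\begin{question}\label{Q1}
Can a steady state satisfy \eqref{ASC} and be nonlinearly unstable in $L^2$ of vorticity?
\end{question}

\begin{question}\label{Q2}
Is there, on some path connected domain, a steady state with non-constant vorticity that is nonlinearly stable in $L^\infty$ of vorticity?
\end{question}

\noindent The second goes back to Yudovich \cite{Y03}; see also \cite{DE} and \cite[Section 4.3]{E}.

\subsection{Main Results}

Our first theorem answers Question \ref{Q1}.

\begin{theorem}\label{thm:unstable}
There is a smooth simply connected domain $\Omega$, a junction of four semi-infinite channels, and a Morse steady state $\psi_*$ on $\Omega$, bounded with all its derivatives, with the following properties.
\begin{itemize}
\item $\psi_*$ satisfies \eqref{ASC}, and the linearized evolution is bounded on $L^2$, uniformly in time.
\item There are $\zeta_n\in C_c^\infty(\bar\Omega)$, tending to zero in $W^{k,q}$ for all $k$ and $1\le q\le\infty$, and $c_n>0$, such that the solution with data $\omega_*+\zeta_n$ satisfies, for all large $t$,
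\[
\|\omega(t)-\omega_*\|_{L^2}\ge c_n\sqrt t,\qquad \|u(t)-u_*\|_{L^2}\ge c_n\sqrt t .
\]
\end{itemize}
\end{theorem}

The proof rests on a stability theorem for other multi-valued states.

\begin{theorem}\label{thm:stable}
The steady state $\psi_*$ is the limit, in every $C^k(\bar\Omega)$, of Morse steady states $\Psi_n$ that satisfy \eqref{ASC} and whose vorticity $W_n$ is not a function of $\Psi_n$. Each is nonlinearly stable under localized perturbations: if $\|e^{|x|}(\omega_0-W_n)\|_{L^\infty}$ is small enough, depending on $n$, then
\[
\|\omega(t)-W_n\|_{L^2}\le C\|\omega_0-W_n\|_{L^2}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

Next we answer Question \ref{Q2}.

\begin{theorem}\label{thm:Linfty}
There is a smooth simply connected domain $\Omega\subset\R\times(-1,1)$ and a smooth steady state on $\Omega$, with bounded velocity and bounded non-constant vorticity $\omega_*$, such that for every $\omega_0\in L^\infty(\Omega)$,
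\[
\|\omega(t)-\omega_*\|_{L^\infty}\le 2\|\omega_0-\omega_*\|_{L^\infty}\qquad\text{for all }t\in\R .
\]
\end{theorem}

On a bounded domain no such estimate is possible. The last theorem settles the linear version of Question \ref{Q2} for smooth flows on bounded domains, with no spectral or non-degeneracy assumption.

\begin{theorem}\label{thm:bounded}
Let $\Omega$ be a smooth bounded domain and let $\psi_*\in C^\infty(\bar\Omega)$ be a steady state with non-constant vorticity. Then the linearized operator $\mathcal L\zeta=-u_*\cdot\nabla\zeta-\nabla^\perp\Delta^{-1}\zeta\cdot\nabla\omega_*$ satisfies
\[
\sup_{t\ge0}\|e^{t\mathcal L}\|_{C(\bar\Omega)\to C(\bar\Omega)}=\infty .
\]
Consequently, for the nonlinear equation, the ratio $\sup_{t\ge0}\|\omega(t)-\omega_*\|_{L^\infty}/\|\omega_0-\omega_*\|_{L^\infty}$ is unbounded on every $C^\infty$ neighborhood of $\omega_*$.
\end{theorem}

\subsection{Discussion}

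Theorems \ref{thm:unstable} and \ref{thm:stable} show that the global relation $\omega_*=F(\psi_*)$ cannot be dropped from Arnold's theorem, and that both behaviors occur without it. What separates our two kinds of example is the place where the branches of $F$ split. For $\Psi_n$ they agree near the value of the stream function at a saddle. For $\psi_*$ they agree there only to infinite order.

The proofs of Theorems \ref{thm:unstable}--\ref{thm:Linfty} use in an essential way that the fluid can leave to infinity. We do not resolve Questions \ref{Q1} and \ref{Q2} under the additional requirement that $\Omega$ be bounded, which is the setting of the examples in \cite{EH}. In particular, Theorem \ref{thm:bounded} excludes a linear modulus of stability in $L^\infty$, but not a weaker one.

Transport out of the domain has been used before to prove stability. Morgulis and Yudovich \cite{MY} observed that Arnold's functional decreases for flows through a permeable boundary. Guo and Luo \cite{GL} used moving exponential weights to prove local decay of compactly supported perturbations of certain non-negative shear flows in the infinite channel. Section \ref{sec:stab} borrows from both ideas. Instability is known in norms stronger than $L^\infty$ of vorticity \cite{Koch,DEJ}, and in $L^\infty$ for certain discontinuous equilibria \cite{EFN}.

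\subsection{Main conceptual and technical ideas}

\subsubsection{Rerouting at a saddle}
In Theorem \ref{thm:unstable}, two streams with different vorticity profiles meet at a saddle. The value of the stream function there decides which exit each streamline takes. A small amount of vorticity placed in a nearby eddy stays there and changes this value permanently. A thin band of streamlines then takes the other exit and leaves a wake whose length grows linearly in time. To prove this, we construct the rerouted flow as an exact steady state $\Psi_n$, at infinite $L^2$ distance from $\psi_*$, and show that the solution stays close to $\Psi_n$ behind a moving front.

\subsubsection{Casimirs that depend on position}
For $\Psi_n$ we use a Casimir density that changes from one branch to another across two thin strips. The resulting error vanishes identically unless some particle crosses a fixed band of streamlines before it leaves the junction. We exclude such crossings by a Lagrangian estimate that holds however long the particle stays near the saddle.

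\subsubsection{Drift across streamlines}
Stability in $L^\infty$ amounts to a bound on the drift of every particle across the level sets of $\omega_*$. In Theorem \ref{thm:Linfty} the channel splits repeatedly, and the total drift is bounded by a geometric series. On a bounded domain the particles recur. When nearby streamlines have different periods, a uniform linear bound would force a Green function of the linearized problem to vanish on its own critical layer. We show that this is impossible at high frequency. When the periods are equal, we use dispersive focusing instead.

\subsection{Outline of the paper}
Section 2 proves Theorems \ref{thm:unstable} and \ref{thm:stable}, Section 3 proves Theorem \ref{thm:Linfty}, and Section 4 proves Theorem \ref{thm:bounded}. The appendices contain two elliptic lemmas and the estimate for trajectories near a saddle.

\section{An Arnold-stable steady state that is nonlinearly unstable}

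\subsection{Construction of the domain}\label{sec:domain}

Let $V(x)=4e^{-x^2}+2e^{-(x-5)^2}$. Its critical points solve $x=5/(1+2e^{25-10x})$. The right side has one inflection point, so there are at most three solutions, counted with multiplicity. Hence $V$ has exactly three critical points, all non-degenerate: a maximum near $0$ with value close to $4$, a maximum near $5$ with value close to $2$, and a minimum between them with value in $(0,\frac1{50})$. Set
\[
\psi_0(x,y)=\frac{y^2}{2\delta^2}+\operatorname{Re}V(x+iy),\qquad\text{so that}\qquad \Delta\psi_0=m:=\delta^{-2}.
\]
As $\delta\to0$, the function $\psi_0(x,\delta Y)$ converges to $Y^2/2+V(x)$ in $C^2(\R\times[-4,4])$. Fix $\delta$ small. Let $\Omega$ be the set $\{|y|<4\delta,\ \psi_0<6\}$ with the two unbounded components of its subset $\{\psi_0\le1\}$ removed. This domain is simply connected and uniformly smooth. It consists of the core $K=\bar\Omega\cap\{|x|\le7\}$ and four ends, one in each quadrant.

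The fluid moves to the left for $y>0$ and to the right for $y<0$. Thus the upper right and lower left ends are \emph{incoming}, and the other two are \emph{outgoing}. Fix a smooth function $\xi$ on $\bar\Omega$ with
\[
\xi=-|x|\ \text{ in the incoming ends},\qquad \xi=|x|\ \text{ in the outgoing ends},\qquad |\xi|\le|x|\ \text{ in }K .
\]

Let $\mathcal K$ be the set of $\psi$ with $\psi=\psi_0$ on $\partial\Omega$ and $\|\psi-\psi_0\|_{C^{2,1/2}(\bar\Omega)}\le r_0$. Since $\partial_y^2\psi_0\ge m/2$ and $\psi_0$ is even in $y$, we can fix $r_0$ so small that every $\psi\in\mathcal K$ has the following properties.
\begin{itemize}
\item[(a)] $\psi$ has exactly three critical points, all interior and non-degenerate. One is a saddle $p(\psi)$ near the origin. We write $x(\psi)$ for its abscissa and $S(\psi)=\psi(p(\psi))$, which is close to $4$.
\item[(b)] In the ends, $1\le\psi\le6$ and $\operatorname{sign}(y)\,\partial_y\psi\ge3$.
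\item[(c)] $\psi\le S(\psi)$ on $\{\partial_y\psi=0\}$, and $\psi\ge S(\psi)$ on $\{x=x(\psi)\}$.
\item[(d)] $|\psi|<\frac12$ on a fixed disk around the minimum of $\psi_0$.
\end{itemize}
For $3\le s\le5$, the level set $\{\psi_0=s\}$ consists of two graphs over $\{V\le s\}$, which is a line or two half-lines. So the saddle is the only complete orbit of $\nabla^\perp\psi_0$ in $K\cap\{3\le\psi_0\le5\}$. After decreasing $r_0$, Lemma \ref{lem:transit} applies on this compact set to every $\psi\in\mathcal K$.

For the rest of this section, $\kappa\in(0,1)$ is the constant of Lemma \ref{lem:weighted}.

\subsection{Construction of the steady states}

Fix $H\in C_c^\infty((-1,1))$ with $H\ge0$, $|H'|\le1$, and $H>0$ on $[-\frac12,\frac12]$. Fix a non-zero $\vartheta\in C_c^\infty((\frac54,\frac32))$ with $0\le\vartheta\le1$, and set
\[
G(r)=\sum_{j\ge n_0}e^{-2^j}\vartheta(2^jr),\qquad G_n^+=G\,\one_{\{r>2^{-n}\}},\qquad G_n^-=G\,\one_{\{r<2^{-n}\}} .
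\]
We take $n_0$ so large that $|G|+|G'|\le\frac14$. The function $G$ is smooth and vanishes for $|r-2^{-n}|\le2^{-n-2}$. Hence the $G_n^\pm$ are bounded in every $C^k$, uniformly in $n$.

For small $\lambda>0$ let $\psi_\lambda=\psi_0+\lambda(\Delta-\lambda)^{-1}\psi_0$, which solves $\Delta\psi_\lambda=m+\lambda\psi_\lambda$. Put $a=S(\psi_\lambda)$.

\begin{proposition}\label{prop:steady}
Let $n_0$ be large and $\lambda$ small. For all large $n$ there are $\Psi_n\in\mathcal K$ and $|\mu_n|\le\frac14$ such that $S(\Psi_n)=a+2^{-n}$ and
\begin{equation}\label{Wn}
W_n:=\Delta\Psi_n=m+\lambda\Big(\Psi_n+\mu_nH(\Psi_n)+\one_{\{\partial_y\Psi_n>0\}}G_n^+(\Psi_n-a)+\one_{\{x>x(\Psi_n)\}}G_n^-(\Psi_n-a)\Big).
\end{equation}
The $\Psi_n$ are steady states, bounded in every $C^k(\bar\Omega)$ uniformly in $n$, and they satisfy \eqref{ASC} with $\lambda/2\le M\le3\lambda/2$.
\end{proposition}

\begin{proof}
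For $\psi\in\mathcal K$ put $\tilde\psi=\psi-S(\psi)+2^{-n}$ and
\[
g_n[\psi]=\one_{\{\partial_y\psi>0\}}G_n^+(\tilde\psi)+\one_{\{x>x(\psi)\}}G_n^-(\tilde\psi).
\]
By (c), each factor $G_n^\pm(\tilde\psi)$ vanishes near the jump of its indicator. So $g_n[\psi]$ is locally the composition of $\tilde\psi$ with one of $0$, $G_n^+$, $G_n^-$, $G$. It is therefore as regular as $\psi$, with bounds independent of $n$. For $|\mu|\le\frac14$ define
\[
T_\mu\psi=\psi_\lambda+\lambda(\Delta-\lambda)^{-1}\big(\mu H(\psi)+g_n[\psi]\big).
\]
By the maximum principle and Schauder estimates, $\|T_\mu\psi-\psi_0\|_{C^{2,1/2}}\le C\lambda$. Hence $T_\mu\psi\in\mathcal K$ for small $\lambda$.

The derivative of $S$ at $\psi$ in a direction $\phi$ is $\phi(p(\psi))$. By (d) and the strong maximum principle,
\[
\partial_\mu S(T_\mu\psi)\le-c\lambda,\qquad |S(T_0\psi)-a|\le C\lambda\|G\|_{L^\infty},
\]
with $c,C>0$ independent of $\psi,n,n_0,\lambda$. Take $C\|G\|_{L^\infty}\le c/8$ and $2^{-n}\le c\lambda/8$. Then there is a unique $\mu=\mu(\psi)\in[-\frac14,\frac14]$ with $S(T_\mu\psi)=a+2^{-n}$.

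The set $\mathcal K$ is convex and compact in $C^2_{\rm loc}(\bar\Omega)$. The map $\psi\mapsto T_{\mu(\psi)}\psi$ is continuous in this topology, by the uniqueness of $\mu(\psi)$ and of bounded solutions to the Dirichlet problem. The Schauder--Tychonoff theorem gives a fixed point $\Psi_n$, which solves \eqref{Wn}. The $C^k$ bounds follow by iterating the Schauder estimates. Locally $W_n$ is a function of $\Psi_n$ with derivative in $[\lambda/2,3\lambda/2]$, which proves the remaining claims.
\end{proof}

From now on $n$ runs through a subsequence along which $\mu_n\to\mu_*$ and $\Psi_n\to\psi_*$ in $C^\infty_{\rm loc}(\bar\Omega)$. The limit $\psi_*\in\mathcal K$ is a Morse steady state with bounded derivatives, and
\begin{equation}\label{omegastar}
\omega_*=m+\lambda\big(\psi_*+\mu_*H(\psi_*)+\one_{\{\partial_y\psi_*>0\}}G(\psi_*-a)\big).
\end{equation}
It satisfies \eqref{ASC} with a smooth $M\in[\lambda/2,3\lambda/2]$ for which $u_*\cdot\nabla M=0$. As in \cite{EH}, the linearized equation reads $\partial_t\zeta+u_*\cdot\nabla(\zeta-M\Delta^{-1}\zeta)=0$ and conserves $\int(\zeta^2/M+|\nabla\Delta^{-1}\zeta|^2)$. This quantity is equivalent to $\|\zeta\|_{L^2}^2$, which proves the first part of Theorem \ref{thm:unstable}.

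The next lemma shows that $Z_n=W_n-\omega_*$ is uniformly small but not square integrable.

\begin{lemma}\label{lem:Z}
Let $\lambda$ be small, and set $\delta_n=\sup_K|Z_n|$, which tends to zero. Then
\begin{equation}\label{Zupper}
|Z_n|\le C\big(\delta_ne^{-2\kappa|\xi|}+e^{-2^n}\min(1,e^{2\kappa\xi})\big).
\end{equation}
Moreover, there is $c_n>0$ such that for all large $X$,
\begin{equation}\label{Zlower}
\int_{\{|\xi|<X\}}Z_n^2\ge c_nX,\qquad \int_{\{|\xi|<X\}}|\nabla(\Psi_n-\psi_*)|^2\ge c_nX .
\end{equation}
\end{lemma}

\begin{proof}
Let $d=\Psi_n-\psi_*=\Delta^{-1}Z_n$. In the incoming ends, \eqref{Wn} and \eqref{omegastar} are the same semilinear equation. In the outgoing ends their nonlinearities differ by $\pm\lambda G_n^-$. So in the ends
\[
|Z_n|\le2\lambda|d|+e^{-2^n}\one_{\{\xi>7\}} .
\]
Let $w$ be the expression in parentheses in \eqref{Zupper} plus a constant $\tau>0$, and let $N=\sup|Z_n|/w<\infty$. By \eqref{E2}, $|d|\le CNw$. Hence $N\le C+C\lambda N$ with $C$ independent of $\lambda,n,\tau$. Taking $\lambda$ small and letting $\tau\to0$ gives \eqref{Zupper}.

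On each vertical section of the upper left end, both stream functions increase from $1$ to $6$. Therefore
\[
\int(\omega_*\partial_y\psi_*-W_n\partial_y\Psi_n)\,dy=\lambda\int_\R G_n^->0 .
\]
The integrand is at most $C(|Z_n|+|\nabla d|)$. Denote the two integrals in \eqref{Zlower} by $I_1$ and $I_2$. By Cauchy--Schwarz, $I_1+I_2\ge c_n'X$ for large $X$. Estimate \eqref{E1} with the weight $\min(1,e^{\kappa(X-|\xi|)})$ gives $I_2\le CI_1+C$, and the first bound follows. Since $Z_n=0$ on $\partial\Omega$ and $\nabla Z_n$ is bounded, integrating $Z_n\Delta d$ by parts gives $I_1\le C\sqrt{XI_2}+C$. The second bound follows.
\end{proof}

\subsection{Nonlinear stability of the rerouted flows}\label{sec:stab}

\begin{proposition}\label{prop:stab}
Fix $\lambda$ small enough. There is $C$, independent of $n$, with the following property. If $D\ge Cn$ and
\begin{equation}\label{data}
|\omega_0-W_n|\le\min\big(\lambda,e^{\kappa(\xi-D)}\big),
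\end{equation}
then for all $t\ge0$,
\begin{equation}\label{behind}
\int_{\{\xi<t\}}\big(|\omega(t)-W_n|^2+|u(t)-\nabla^\perp\Psi_n|^2\big)\le Ce^{-\kappa D/2}.
\end{equation}
If also $\omega_0-W_n\in L^2$, then $\|\omega(t)-W_n\|_{L^2}\le C\|\omega_0-W_n\|_{L^2}$ for all $t\ge0$.
\end{proposition}

\begin{proof}
We drop the index $n$ and write $S=S(\Psi)$, $\gamma=2^{-n-2}$, and
\[
U=\nabla^\perp\Psi,\qquad\zeta=\omega-W,\qquad\phi=\Delta^{-1}\zeta,\qquad v=\nabla^\perp\phi,\qquad u=U+v .
\]
No constant depends on $n$. Those called $C_0$ do not depend on $\lambda$ either.

Since $\omega$ is transported and $W$ has oscillation $O(\lambda)$, we have $|\zeta|+|v|\le C_0\lambda\le1$. By (b),
\begin{equation}\label{flush}
u\cdot\nabla\xi\ge2\quad\text{in the ends}.
\end{equation}
So particles can only pass from the incoming ends to $K$, and from $K$ to the outgoing ends. Along a trajectory $X(t)$,
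\begin{equation}\label{along}
\frac{d}{dt}\zeta(t,X)=-v\cdot\nabla W,\qquad\frac{d}{dt}\Psi(X)=v\cdot\nabla\Psi .
\end{equation}
Apply \eqref{E2} and Gr\"onwall's inequality to $\sup|\zeta|/(e^{\kappa\xi}+\tau)$, and let $\tau\to0$. This shows that $e^{-\kappa\xi}(|\zeta|+|\phi|+|v|)$ is bounded on bounded time intervals. In particular, all the integrals below converge.

Let $T$ be the supremum of the times up to which the following holds:
\begin{equation}\label{boot}
\Psi\text{ oscillates by at most }\gamma/4\text{ on every piece of trajectory in }\{\xi\le7,\ |\Psi-S|\le\gamma\}.
\end{equation}

\medskip\noindent\emph{Step 1: the Casimir density.}
By (b), (c) and compactness, there is $\rho>0$ such that
\begin{align*}
\Sigma_+&=\{|\partial_y\Psi|\le\rho\}\subset K\cap\{\Psi<S+\gamma/4\},\\
\Sigma_-&=\{|x-x(\Psi)|\le\rho\}\subset K\cap\{\Psi>S-\gamma/4\}.
\end{align*}
Choose smooth $\chi_\pm$ with values in $[0,1]$ such that $\chi_+=\one_{\{\partial_y\Psi>0\}}$ outside $\Sigma_+$ and $\chi_-=\one_{\{x>x(\Psi)\}}$ outside $\Sigma_-$. Define
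\[
f_z(r)=m+\lambda\big(r+\mu H(r)+\chi_+(z)G^+(r-a)+\chi_-(z)G^-(r-a)\big).
\]
Then $W(z)=f_z(\Psi(z))$ and $\lambda/2\le f_z'\le3\lambda/2$. Also $f_z(r)=m+\lambda r$ for $|r-S|\le\gamma$ and every $z$. With $\sigma=f_z^{-1}(\omega)$, set
\[
e(z,\omega)=\int_{\Psi(z)}^{\sigma}(\omega-f_z(r))\,dr,\qquad\text{so that}\qquad\frac{\zeta^2}{3\lambda}\le e\le\frac{\zeta^2}{\lambda}.
\]
At fixed $\omega$,
\begin{equation}\label{grade}
\nabla_ze=-\zeta\nabla\Psi-\lambda\sum_\pm\nabla\chi_\pm\int_\Psi^\sigma G^\pm(r-a)\,dr .
\end{equation}

We claim that the sum vanishes on the solution for $t\le T$. Consider a particle in $\Sigma_+$ at such a time. It has always been in $\{\xi\le7\}$, so by \eqref{boot} it started in $\{\Psi\le S+3\gamma/4\}$. By \eqref{data} and $D\ge Cn$, its vorticity satisfies
\[
\omega\le m+\lambda(S+3\gamma/4)+e^{\kappa(7-D)}\le m+\lambda(S+\gamma).
\]
Thus $\sigma$ and $\Psi$ are both at most $S+\gamma$, and $G^+(r-a)=0$ between them. In the same way $\sigma,\Psi\ge S-\gamma$ on $\Sigma_-$, and the claim follows. Since $u\cdot\nabla\Psi=-U\cdot\nabla\phi$, we obtain
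\begin{equation}\label{De}
(\partial_t+u\cdot\nabla)e=\zeta\,U\cdot\nabla\phi\qquad\text{for }t\le T .
\end{equation}

\medskip\noindent\emph{Step 2: the energy behind a moving front.}
Let $B(r)=(1+e^{\kappa r})^{-1}$. For $\ell\ge0$ put $b=B(\xi-\ell-t)$ and $w=-B'(\xi-\ell-t)>0$. Both weights are admissible in \eqref{E1}. Define
\[
\mathcal E_\ell(t)=\int b\,\big(e+\tfrac12|\nabla\phi|^2\big).
\]
The Euler equation reads $\Delta\partial_t\phi=-\operatorname{div}Q$, where $Q=u\zeta-\phi\nabla^\perp W$. Testing with $b\phi$ and using $v\cdot\nabla\phi=0$ gives
\[
\int b\,\nabla\phi\cdot\nabla\partial_t\phi=-\int b\,\zeta\,U\cdot\nabla\phi-\int\phi\,\nabla b\cdot\big(\nabla\partial_t\phi+Q+\tfrac12\phi\nabla^\perp W\big).
\]
The first term on the right cancels the source in \eqref{De}, so
\[
\mathcal E_\ell'=-\int w\,(u\cdot\nabla\xi-1)\,e-\frac12\int w|\nabla\phi|^2-\int\phi\,\nabla b\cdot\big(\nabla\partial_t\phi+Q+\tfrac12\phi\nabla^\perp W\big).
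\]
We have $|\nabla b|\le C_0w$. By \eqref{E1}, applied to $\phi$ and to its difference quotients in time, the last integral is at most $C_0\int w\zeta^2$ in absolute value. By \eqref{flush}, the first integrand is at least $w\zeta^2/(3\lambda)$ in the ends. If $3C_0\lambda\le1$, only the contribution of $K$ remains:
\[
\mathcal E_\ell'\le C\int_Kw\le Ce^{-\kappa(\ell+t)} .
\]
Using \eqref{E1} once more at time zero, we get
\begin{equation}\label{energy}
\int b\,(\zeta^2+|v|^2)\le C\int B(\xi-\ell)\,\zeta(0)^2+Ce^{-\kappa\ell}\qquad\text{for }t\le T .
\end{equation}
For $\ell=D/2$, \eqref{data} bounds the integrand on the right by $e^{-\kappa D/2}e^{-\kappa|\xi-D|}$. The right side is then at most $Ce^{-\kappa D/2}$.

\medskip\noindent\emph{Step 3: closing the bootstrap.}
Suppose $T<\infty$, take $\ell=D/2$, and set
\[
A=\sup_{t\le T,\ \xi<-7}e^{-\kappa\xi}|\zeta|,\qquad\eta=\sup_{t\le T,\ \xi\le7}e^{-\kappa\xi}|v| .
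\]
Both are finite. On $\{\xi\ge-7\}$ we have $e^{-4\kappa\xi}\zeta^4\le Cb\zeta^2$. Splitting the norm in \eqref{E2} at $\xi=-7$ and using \eqref{energy}, we find
\[
\eta\le C_0A+Ce^{-\kappa D/8}.
\]
A particle in an incoming end at time $t$ satisfies $\xi(X(s))\le\xi(X(t))-2(t-s)$ for $s\le t$. Since $|\nabla W|\le C_0\lambda$, \eqref{along} gives
\[
A\le e^{-\kappa D}+C_0\lambda\eta .
\]
For small $\lambda$ it follows that $\eta\le Ce^{-\kappa D/8}$.

Now take a piece of trajectory as in \eqref{boot}, with times in $[0,T]$. On its part in an incoming end, $\Psi$ varies by at most $C\eta$, by \eqref{flush} and \eqref{along}. The remaining part lies in $K\cap\{3\le\psi_0\le5\}$, where Lemma \ref{lem:transit} gives the same bound. For $D\ge Cn$ the total is at most $\gamma/8$. Since $v\cdot\nabla\Psi$ is bounded, \eqref{boot} continues to hold beyond $T$, a contradiction.

Hence $T=\infty$. Estimate \eqref{behind} is \eqref{energy} with $\ell=D/2$, since $b\ge\frac12$ on $\{\xi<t\}$. The last assertion follows by letting $\ell\to\infty$ in \eqref{energy}.
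\end{proof}

\subsection{Conclusion of the proofs of Theorems \ref{thm:unstable} and \ref{thm:stable}}

Interpolating locally between \eqref{Zupper} and the uniform $C^{2k}$ bounds gives
\begin{equation}\label{Zk}
|\nabla^kZ_n|\le C_k\big(\delta_n^{1/2}e^{-\kappa|\xi|}+e^{-2^{n-1}}\big).
\end{equation}
In particular $\Psi_n\to\psi_*$ in every $C^k(\bar\Omega)$. If $G_n^+(r)\ne0$, then $W_n$ takes different values on the upper and lower parts of $\{\Psi_n=a+r\}$, so it is not a function of $\Psi_n$. Finally, \eqref{data} holds when $\|e^{|x|}(\omega_0-W_n)\|_{L^\infty}$ is small enough. Thus Proposition \ref{prop:stab} proves Theorem \ref{thm:stable}.

For Theorem \ref{thm:unstable}, fix $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Set
\[
D=2^n,\qquad\zeta_n=\chi(\xi/D)\,Z_n,\qquad\omega_0=\omega_*+\zeta_n .
\]
The support of $\zeta_n$ has area $O(2^n)$, so \eqref{Zk} shows that $\zeta_n\to0$ in every $W^{k,q}$.

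The difference $\omega_0-W_n=(\chi(\xi/D)-1)Z_n$ vanishes for $|\xi|\le D$. For large $n$, \eqref{Zupper} bounds it by $\lambda$ everywhere, and by $e^{2\kappa\xi}\le e^{\kappa(\xi-D)}$ for $\xi\le-D$. So \eqref{data} holds. By \eqref{behind} and \eqref{Zlower}, for large $t$,
\[
\|\omega(t)-\omega_*\|_{L^2}\ge\|Z_n\|_{L^2(|\xi|<t)}-\|\omega(t)-W_n\|_{L^2(\xi<t)}\ge\sqrt{c_nt}-C .
\]
The same argument applies to the velocity. After renaming $c_n$, this proves Theorem \ref{thm:unstable}. \qed

\section{A steady state that is nonlinearly stable in $L^\infty$}

\subsection{Construction of the domain and of the steady state}

Fix a smooth simply connected fork $Y$, with $\bar Y\subset\R\times(-1,1)$, that equals $\{|y|<\frac12\}$ for $x\le-1$ and $\{\frac14<|y|<\frac34\}$ for $x\ge1$. Its boundary consists of a lower, a middle and an upper wall. Let $h$ be the bounded harmonic function on $Y$ with values $-\frac12,0,\frac12$ on these walls. In all three ends $\nabla^\perp h\to(-1,0)$. Fix $R\ge1$ with $|\nabla^\perp h-(-1,0)|\le\frac18$ for $|x|\ge R$, and let $K_Y=\bar Y\cap\{|x|\le R\}$.

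Lemma \ref{lem:transit} applies to $h$ on $K_Y$. To see this, map $Y$ conformally onto the upper half-plane, sending the left end to $\infty$ and the other two to $\pm1$. The map is a diffeomorphism up to the walls. In the new variable $w$, up to a sign and a constant, $h=\frac1{2\pi}\operatorname{Im}\log(w^2-1)$. So $h$ has exactly one critical point in $\bar Y$, a non-degenerate saddle on the middle wall. The harmonic conjugate of $h$ is strictly monotone along every other orbit. A complete orbit in $K_Y$ must therefore tend to the saddle in both time directions, and by the same monotonicity it is the saddle.

For $n\ge0$, divide $(-1,1)$ into $2^n$ equal intervals $J$, said to be of generation $n$, with centers $y_J$. Given $L\ge12R$, define
\[
z_J=\big((n+\tfrac12)L,\ y_J\big),\qquad\Omega_J=(z_J+2^{-n}Y)\cap\{nL\le x\le(n+1)L\}.
\]
The two right openings of the cell $\Omega_J$ match the left openings of the cells of the two halves of $J$. Let $\Omega$ be the union of all the cells and of their mirror images in $\{x=0\}$. It is a locally finite tree of channels, so it is smooth and simply connected.

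On the three walls of $\Omega_J$, and on their mirror images, prescribe the values
\[
\tfrac12(y_J-2^{-n}),\qquad\tfrac12y_J,\qquad\tfrac12(y_J+2^{-n}).
\]
These agree from one generation to the next. For $0<\lambda\le1$, let $\psi_*$ be the bounded solution of $\Delta\psi_*=\lambda\psi_*$ with these boundary values. It is a smooth steady state, even in $x$, with $|\psi_*|\le\frac12$. Its vorticity $\omega_*=\lambda\psi_*$ is not constant.

\begin{lemma}\label{lem:tree}
Let $J$ be of generation $n$, and set $\psi_J(z)=2^n\big(\psi_*(z_J+2^{-n}z)-\frac12y_J\big)$. With $C$ depending only on $Y$,
\begin{align}
\|\nabla\Delta^{-1}\zeta\|_{L^\infty(\Omega_J)}&\le C2^{-n}\|\zeta\|_{L^\infty(\Omega)},\label{screen}\\
\|\psi_J-h\|_{C^2(\bar Y\cap\{|x|\le2^nL/2\})}&\le C(\lambda+e^{-L/8}).\label{model}
\end{align}
\end{lemma}

\begin{proof}
Consider the enlarged cell $\Omega_J'=(z_J+2^{-n}Y)\cap\{|x-(n+\frac12)L|<\frac34L\}$. It lies in $\Omega$, and its walls lie in $\partial\Omega$. We claim that on $\Omega_J'$,
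\begin{equation}\label{sup}
|\Delta^{-1}\zeta|\le C4^{-n}\|\zeta\|_{L^\infty},\qquad|\psi_*-\tfrac12y_J|\le C2^{-n}.
\end{equation}
Lemma \ref{lem:barrier}, applied to all of $\Omega$, gives $|\Delta^{-1}\zeta|\le\|\zeta\|_{L^\infty}$, which covers $n=0$. For $n\ge1$, apply it to $\Omega\cap((x_1,\infty)\times J)$ with $x_1=(n-\frac12)L+2$. The lateral boundary of this set lies in $\partial\Omega$, and $|\psi_*-\frac12y_J|\le2^{-n}$ there. On $\Omega_J'$ we have $x-x_1\ge1$. Since $e^{-2^n}\le C4^{-n}$, \eqref{sup} follows.

Rescaling to $Y$ and using local $W^{2,4}$ estimates gives \eqref{screen}. Next, on $Y\cap\{|x|<\frac342^nL\}$, the function $\psi_J-h$ is bounded by $C$, vanishes on the walls, and has Laplacian $\lambda(2^{-n-1}y_J+4^{-n}\psi_J)$. By Lemma \ref{lem:barrier} in the strip $\{|y|<1\}$, it is at most $C(\lambda+e^{-L/8})$ for $|x|\le\frac582^nL$. Schauder estimates give \eqref{model}.
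\end{proof}

\subsection{Proof of Theorem \ref{thm:Linfty}}

By \eqref{model}, $u_*$ is bounded. Fix $L$ so large that, for all small $\lambda$, the right side of \eqref{model} is at most $\frac18$ and Lemma \ref{lem:transit} applies to every $\psi_J$ on $K_Y$. Let
\[
\zeta=\omega-\omega_*,\qquad v=\nabla^\perp\Delta^{-1}\zeta,\qquad\epsilon=\|\zeta(0)\|_{L^\infty},\qquad A=\sup_t\|\zeta(t)\|_{L^\infty}.
\]
Along a trajectory $X(t)$,
\begin{equation}\label{drift}
\zeta(t,X(t))=\zeta(0,X(0))-\lambda\big(\psi_*(X(t))-\psi_*(X(0))\big).
\end{equation}
Hence $A\le\epsilon+\lambda$, and there is nothing to prove if $\epsilon\ge\lambda$. Otherwise $A\le2\lambda$. By \eqref{screen}, $|v|\le CA2^{-n}\le\frac14$ in the cells of generation $n$, if $\lambda$ is small.

Outside the boxes $z_J+2^{-n}K_Y$ and their mirror images, the horizontal velocity is then at most $-\frac12$. So a trajectory visits at most two cells of each generation, one on each side of $\{x=0\}$. In each cell it visits the box during a single time interval, and it spends a time at most $2L$ outside the box.

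Outside the box, $|\frac{d}{dt}\psi_*(X)|=|v\cdot\nabla\psi_*|\le CA2^{-n}$. Inside, the rescaled curve $z(s)=2^n(X(2^{-n}s)-z_J)$ satisfies $|z'-\nabla^\perp\psi_J(z)|\le CA2^{-n}$. By Lemma \ref{lem:transit}, $\psi_*$ varies there by at most $CA4^{-n}$. The mirror cells are treated by reflecting and reversing time. Summing over $n$,
\[
|\psi_*(X(t))-\psi_*(X(0))|\le CLA\qquad\text{for all }t\in\R .
\]
By \eqref{drift}, $A\le\epsilon+CL\lambda A$. Choosing $\lambda\le1/(2CL)$ gives $A\le2\epsilon$. \qed

\section{Linear instability in $L^\infty$ on bounded domains}

In this section we prove Theorem \ref{thm:bounded}. Functions are complex valued and pairings are bilinear. The kernel $\Gamma$ of $\Delta^{-1}$ is symmetric and satisfies $|\nabla\Gamma(z,z')|\le C/|z-z'|$. It differs from $\frac1{2\pi}\log|z-z'|$ by a smooth function when one of the points stays in a compact subset of $\Omega$. In particular $\mathcal L$ is a bounded perturbation of transport, and it generates a group on $C(\bar\Omega)$.

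For smooth real $\zeta_0$, the solution of \eqref{Euler} with data $\omega_*+\epsilon\zeta_0$ equals $\omega_*+\epsilon e^{t\mathcal L}\zeta_0+O(\epsilon^2)$ in $L^\infty$ on bounded time intervals. So the second assertion of the theorem follows from the first. To prove the first, assume for contradiction that
\begin{equation}\label{bdd}
\|e^{t\mathcal L}\|_{C(\bar\Omega)\to C(\bar\Omega)}\le M_0\qquad\text{for all }t\ge0 .
\end{equation}

The function $\psi_*$ is not locally constant on the non-empty open set $\{\nabla\omega_*\ne0\}$. By Sard's theorem it takes there a regular value different from its boundary values. This gives a closed annulus $\mathcal A\subset\Omega$ of periodic streamlines on which $\omega_*=F(\psi_*)$ with $F'\ne0$. Take action-angle coordinates $(\theta,I)\in(\R/2\pi\mathbb Z)\times\bar J$ on $\mathcal A$, where $J$ is an open interval containing $0$. Then
\[
u_*\cdot\nabla=\nu(I)\partial_\theta,\qquad\nabla^\perp\phi\cdot\nabla\omega_*=\beta(I)\partial_\theta\phi ,
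\]
where $\nu$ and $\beta=-F'\nu$ do not vanish. After shrinking $\mathcal A$ and shifting $I$, either $\nu'$ does not vanish on $\bar J$ or $\nu$ is constant.

\subsection{The case $\nu'\neq0$}

Let $k$ be a large integer and $\sigma=k\nu(0)$. The constants $c,C$ do not depend on $k$. Define a measure $\mu$ and its potential $g$ by
\[
\langle\mu,f\rangle=\int_0^{2\pi}f(\theta,0)e^{-ik\theta}\,d\theta,\qquad g=\Delta^{-1}\mu\in H^1(\Omega).
\]
Fix $\chi=\chi(I)\in C_c^\infty(J)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, extended by zero to $\Omega$. Then
\begin{equation}\label{g}
\|\nabla g\|_{L^2}\ge ck^{-1/2},\qquad|\nabla g|\le C/k\quad\text{on }\{\chi\ne1\}.
\end{equation}
The first bound follows by testing $\Delta g=\mu$ with $e^{ik\theta}\chi(kI)$. The second follows from one integration by parts in $\theta$ against $\nabla\Gamma$.

\medskip\noindent\emph{Step 1: the adjoint problem.}
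Let $0<\epsilon\le1$ and $\Lambda=\epsilon-i\sigma$. For $f\in C(\bar\Omega)$ put $\zeta=(\Lambda-\mathcal L)^{-1}f$. By \eqref{bdd}, $\epsilon\|\zeta\|_{L^\infty}\le M_0\|f\|_{L^\infty}$. Pairing the equation for $\zeta$ with $\mu$ gives
\[
\epsilon\langle\mu,\zeta\rangle+ik\beta(0)\int g\,\zeta=\langle\mu,f\rangle .
\]
So $f\mapsto\int g\,(\Lambda-\mathcal L)^{-1}f$ is a measure $p^\epsilon$ on $\bar\Omega$ of total variation $\|p^\epsilon\|\le C/k$. Set
\[
\mathcal Tp(z)=\int\nabla^\perp_{z'}\Gamma(z',z)\cdot\nabla\omega_*(z')\,dp(z'),\qquad h^\epsilon=g-\mathcal Tp^\epsilon .
\]
Testing $p^\epsilon$ with $(\Lambda-\mathcal L)\zeta$ for smooth $\zeta$, we find that in the interior of $\mathcal A$,
\begin{equation}\label{adjoint}
(\Lambda-\nu\partial_\theta)p^\epsilon=h^\epsilon,\qquad\Delta h^\epsilon=\mu+\beta\partial_\theta p^\epsilon=\mu+\frac\beta\nu(\Lambda p^\epsilon-h^\epsilon).
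\end{equation}

\medskip\noindent\emph{Step 2: vanishing on the critical layers.}
Keep $k$ fixed. The functions $h^\epsilon$ are bounded in $L^{3/2}(\Omega)$, so by \eqref{adjoint} their Laplacians are bounded as measures inside $\mathcal A$. Hence $h^\epsilon$ is bounded in $W^{1,3/2}_{\rm loc}$ there. Its Fourier coefficients $h_n^\epsilon(I)$ in $\theta$ are then bounded in $W^{1,3/2}_{\rm loc}(J)\subset C^{1/3}_{\rm loc}(J)$. Along a sequence $\epsilon\to0$, $p^\epsilon$ converges weakly to a measure $p$ with $\|p\|\le C/k$, and $h_n^\epsilon\to h_n$ locally uniformly, where $h=g-\mathcal Tp$.

The first equation in \eqref{adjoint} says that
\[
p_n^\epsilon=\frac{h_n^\epsilon}{\epsilon-i(\sigma+n\nu)},
\]
and these functions are bounded in $L^1(J)$. Suppose that $\sigma+n\nu$ has a zero $I_n\in J$, which is then unique and simple. By Fatou's lemma $h_n/(\sigma+n\nu)$ is integrable, so
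\begin{equation}\label{vanish}
h_n(I_n)=0 .
\end{equation}
In particular $h_{-k}(0)=0$.

Write $h_n^\epsilon=(h_n^\epsilon-h_n^\epsilon(I_n))+h_n^\epsilon(I_n)$. The contribution of the first term to $p_n^\epsilon$ converges in $L^1_{\rm loc}$, by the H\"older bound and dominated convergence. That of the second tends to zero in distributions, because $(\epsilon-i(\sigma+n\nu))^{-1}$ is bounded in distributions and $h_n^\epsilon(I_n)\to0$. Therefore, for every $n$,
\begin{equation}\label{pn}
p_n=\frac{ih_n}{\sigma+n\nu}\quad\text{on }J .
\end{equation}
For all but finitely many $n$ the denominator has modulus at least one, and $h\in L^2_{\rm loc}$. For the remaining $n$, Hardy's inequality gives $p_n\in L^{3/2}_{\rm loc}$. Thus $p\in L^{3/2}_{\rm loc}$ inside $\mathcal A$. The limit of \eqref{adjoint} now gives $h-g\in W^{2,3/2}_{\rm loc}$, so $\chi^2h\in H^1$.

\medskip\noindent\emph{Step 3: estimates for large $k$.}
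If $|n|\le c_1k$ with $c_1$ small, then $|\sigma+n\nu|\ge ck$. Otherwise $\sigma+n\nu$ is monotone with slope of modulus at least $ck$. In that case $|\sigma+n\nu(I)|\ge ck|I-I_n'|$, where $I_n'$ is either $I_n$ or an endpoint of $J$. By \eqref{vanish}, $\chi^2h_n$ vanishes at $I_n'$. Applying the Poincar\'e and Hardy inequalities to \eqref{pn} and summing over $n$, we get
\begin{equation}\label{hardy}
\|\chi^2p\|_{L^2}\le\frac Ck\|\nabla(\chi^2h)\|_{L^2}<\infty .
\end{equation}

To estimate $\nabla(\chi^2\mathcal Tp)$ on $\mathcal A$, insert into the kernel the identity
\[
\chi(z)^2=\chi(z')^2+2\chi(z')\big(\chi(z)-\chi(z')\big)+\big(\chi(z)-\chi(z')\big)^2 .
\]
After differentiation in $z$, the first term gives a Calder\'on--Zygmund operator acting on $\chi^2p$. The second gives a kernel of size $O(|z-z'|^{-1})$ acting on $\chi p$, and the third a bounded kernel acting on $p$. Since $\|\chi p\|_{L^{4/3}}^2\le\|\chi^2p\|_{L^2}\|p\|$,
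\[
\|\nabla(\chi^2\mathcal Tp)\|_{L^2}\le C\big(\|\chi^2p\|_{L^2}+\|\chi p\|_{L^{4/3}}+\|p\|\big)\le C\|\chi^2p\|_{L^2}+C/k .
\]
Together with \eqref{hardy} and \eqref{g}, this gives $\|\chi^2p\|_{L^2}\le Ck^{-1}\|\nabla g\|_{L^2}$ for large $k$.

Finally, $h_{-k}(0)=0$ means that
\[
0=\langle\bar\mu,h\rangle=-\|\nabla g\|_{L^2}^2-\langle p,\nabla^\perp\bar g\cdot\nabla\omega_*\rangle .
\]
Splitting $p=\chi^2p+(1-\chi^2)p$ and using the second bound in \eqref{g}, we obtain
\[
\|\nabla g\|_{L^2}^2\le Ck^{-1}\|\nabla g\|_{L^2}^2+Ck^{-2}.
\]
For large $k$ this contradicts the first bound in \eqref{g}.

\subsection{The case of constant $\nu$}

Use the moving coordinates $X=(\theta-\nu t,I)$ near $X=0$. There the linearized equation is $\partial_t\zeta+\beta(X_2)\partial_{X_1}\Delta^{-1}\zeta=0$, and $\Delta$ has smooth coefficients that are periodic in $t$. Let $-q_t(\eta)$ be its principal symbol at $X=0$. Set $a_t(\eta)=\beta(0)\eta_1/q_t(\eta)$, and let $\bar a$ be the time average of $a_t$.

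On $\{\eta_2=0\}$, $\bar a$ is a non-zero multiple of $1/\eta_1$. So $\partial_{\eta_1}^2\bar a\ne0$ on a small closed disk around $(1,0)$. Fix a Schwartz function $P$ with $P(0)=1$ whose Fourier transform is supported in this disk. By van der Corput's lemma in the variable $\eta_1$,
\begin{equation}\label{vdc}
\|e^{-i\tau\bar a(D)}P\|_{L^\infty}\le C\tau^{-1/2}.
\end{equation}

Fix $\tau>0$. For large $N$ and $0\le t\le N\tau$ define
\[
P_N(t)=\exp\Big(\frac iN\int_{N\tau}^ta_s(D)\,ds\Big)P .
\]
This family is bounded in the Schwartz class, and $P_N(0)\to e^{-i\tau\bar a(D)}P$ as $N\to\infty$. With a smooth cutoff $\chi$ equal to one near $X=0$, let
\[
\zeta_N=\chi(X)\,P_N(t,NX),\qquad\phi_N=-N^{-2}\chi(X)\,\big(q_t(D)^{-1}P_N\big)(t,NX).
\]
Freezing the coefficients at $X=0$ gives $|\Delta\phi_N-\zeta_N|\le C_\tau N^{-1}(1+N|X|)^{-3}$. The bound on $\nabla\Gamma$ then yields $\|\nabla(\phi_N-\Delta^{-1}\zeta_N)\|_{L^\infty(\Omega)}\le C_\tau N^{-2}$. Since $\partial_tP_N=iN^{-1}a_t(D)P_N$, we also have $|\partial_t\zeta_N+\beta(X_2)\partial_{X_1}\phi_N|\le C_\tau N^{-2}$. In the original coordinates, these two bounds give
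\[
\|(\partial_t-\mathcal L)\zeta_N\|_{L^\infty(\Omega)}\le C_\tau N^{-2}.
\]
By Duhamel's formula and \eqref{bdd},
\[
1\le\|\zeta_N(N\tau)\|_{L^\infty}\le M_0\|P_N(0)\|_{L^\infty}+M_0C_\tau\tau/N .
\]
Letting $N\to\infty$ and using \eqref{vdc} gives $1\le CM_0\tau^{-1/2}$, which is false for large $\tau$. This completes the proof of Theorem \ref{thm:bounded}. \qed

\appendix
\section{Facts from elliptic theory}

\begin{lemma}\label{lem:weighted}
Let $\Omega$ and $\xi$ be as in Section \ref{sec:domain}. There are $\kappa\in(0,1)$ and $C$ with the following property. Let $\phi$, $\nabla\phi$, $\zeta$, $Q$ be bounded, with $\Delta\phi=\zeta+\operatorname{div}Q$ in $\Omega$ and $\phi=0$ on $\partial\Omega$. For every positive, locally Lipschitz $w$ with $|w'|\le8\kappa w$,
\begin{equation}\label{E1}
\int w(\xi)\big(\phi^2+|\nabla\phi|^2\big)\le C\int w(\xi)\big(\zeta^2+|Q|^2\big).
\end{equation}
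If $Q=0$, then for all $z\in\bar\Omega$,
\begin{equation}\label{E2}
|\phi(z)|+|\nabla\phi(z)|\le C\big\|e^{-3\kappa|\xi-\xi(z)|}\zeta\big\|_{L^4}.
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence we may replace $w(\xi)$ by $\min(w(\xi),Ne^{-\kappa|\xi|})$, so that all integrals are finite. Since $\Omega$ lies in a strip, Poincar\'e's inequality for $w^{1/2}\phi$ gives $\int w\phi^2\le C\int w|\nabla\phi|^2$ when $\kappa$ is small. Testing the equation with $w\phi$ and absorbing the terms of order $\kappa$ gives \eqref{E1}.

For \eqref{E2}, take $w=e^{-8\kappa|\xi-\xi(z)|}$. The sets $\{|\xi-s|\le1\}$ have bounded area. So by \eqref{E1} and H\"older's inequality, the right side of \eqref{E2} controls the $H^1$ norm of $\phi$ near $z$. The local $W^{2,4}$ estimate finishes the proof.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $\mathcal D\subset(x_1,x_2)\times(y_0-r,y_0+r)$ be open, where $x_1,x_2$ may be infinite. Let $\phi\in C(\bar{\mathcal D})$ be bounded, with $|\Delta\phi|\le A$ in $\mathcal D$ and $|\phi|\le B$ on $\partial\mathcal D\cap\{x_1<x<x_2\}$. Then
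\[
|\phi|\le B+Ar^2+2\|\phi\|_{L^\infty}\big(e^{-(x-x_1)/r}+e^{-(x_2-x)/r}\big).
\]
\end{lemma}

\begin{proof}
The maximum principle holds for bounded functions on subsets of a strip. Since $\cos1>\frac12$, we may compare $\pm\phi$ with
\[
B+\tfrac A2\big(r^2-(y-y_0)^2\big)+2\|\phi\|_{L^\infty}\big(e^{-(x-x_1)/r}+e^{-(x_2-x)/r}\big)\cos\frac{y-y_0}{r}.\qedhere
\]
\end{proof}

\section{Facts about trajectories near a saddle}

When the next lemma is applied to functions on a smooth domain, they are first extended across the boundary by a fixed extension operator that is bounded in $C^2$.

\begin{lemma}\label{lem:transit}
Let $h$ be $C^2$ on a neighborhood $\mathcal O$ of a compact set $K\subset\R^2$. Assume that the only complete orbit of $\nabla^\perp h$ contained in $K$ is a non-degenerate saddle $p$. Then there are $\epsilon_0,C>0$ with the following property. Let $\|\Psi-h\|_{C^2(\mathcal O)}\le\epsilon_0$ and $0\le\eta\le\epsilon_0$, and let $z:[t_0,t_1]\to K$ be a Lipschitz curve with $|\dot z-\nabla^\perp\Psi(z)|\le\eta$. Then, whatever the length of $[t_0,t_1]$,
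\[
|\Psi(z(t_1))-\Psi(z(t_0))|\le C\eta .
\]
\end{lemma}

\begin{proof}
Throughout, $|\frac d{dt}\Psi(z)|\le\eta|\nabla\Psi(z)|$. Choose linear coordinates in which $D\nabla^\perp h(p)=\operatorname{diag}(\alpha,-\alpha)$ with $\alpha>0$, and fix a small ball $\mathcal B$ around $p$. For small $\epsilon_0$, $\Psi$ has a critical point $p'\in\mathcal B$. Write $w=z-p'$ and $|w|=|w_1|+|w_2|$. While $z\in\mathcal B$,
\begin{equation}\label{cone}
\frac d{dt}\big(|w_1|-|w_2|\big)\ge\frac\alpha2|w|-C_1\eta\quad\text{a.e.}
\end{equation}

After decreasing $\epsilon_0$, there is $T$ such that every admissible curve lies in $\mathcal B$ during $[t_0+T,t_1-T]$. Otherwise the Arzel\`a--Ascoli theorem would produce a complete orbit of $\nabla^\perp h$ in $K$ through a point outside $\mathcal B$. The times within $T$ of $t_0$ or $t_1$ contribute $O(\eta)$, so we may assume that the whole curve lies in $\mathcal B$.

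On any time interval where $|w|\ge4C_1\eta/\alpha$, \eqref{cone} gives $\int|w|\,dt\le C$. Since $|\nabla\Psi|\le C|w|$, $\Psi$ varies by at most $C\eta$ on such an interval. If the curve meets $\{|w|\le4C_1\eta/\alpha\}$, apply this before the first and after the last time it does so. At those two times $\Psi=\Psi(p')+O(\eta^2)$, and the lemma follows.
\end{proof}

\end{document}
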